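\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\gr}{gr}

\title[Orders of homotopy groups of spheres]{Bounds on the orders of 2-primary homotopy groups of spheres in every stem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baer has bounded the orders of the 2-primary groups $\pi_{n+k}(S^n)$ for $k\le 50$. We prove an upper bound for all $n$ and $k$: the logarithm of the order is at most $2^{(1/18+o(1))(\log_2k)^3}$. The previous constant, due to Burklund and Senger, was $1/6$, and no bound on the whole Adams $E_2$-page can have a constant below $0.0498$. The proof applies Steenrod operations to a family of determinantal coboundaries in the cobar complex. We also narrow eleven of Baer's bounds in stems 45 through 50, seven of them to exact orders.
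\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent By Serre's finiteness theorem, the torsion subgroup of $\pi_{n+k}(S^n)$ is finite. We write $\ell(n,k)$ for the base-2 logarithm of the order of its 2-primary component. Toda determined these numbers for $k\le19$~\cite{Tod}, and his methods were carried to the 32-stem in a series of papers ending with that of Miyauchi and Mukai~\cite{MM}. Curtis and Mahowald reached the 52-stem for $S^3$~\cite{CM}. Baer recently gave upper and lower bounds on $\ell(n,k)$ for $k\le50$ by a machine computation of unstable Adams differentials~\cite[Theorem~1.1]{Bae}. For general $k$, exponential upper bounds on $\ell(n,k)$ were proved by B\"odigheimer--Henn, Henn, and Boyde~\cite{BH,Hen,Boy1}. The first subexponential bound is due to Burklund in the stable case and to Burklund and Senger in the unstable case~\cite{Bur}.

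We improve on Baer's theorem both outside and inside its range. The main result is an upper bound with no restriction on the stem. Here $E_2^{s,f}(S^n)$ denotes the unstable Adams $E_2$-page in stem $s$ and filtration $f$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $n\ge2$ and $k\ge4$, and put $x=\log_2k$. Then $\ell(n,k)$ and $\sum_{s+f\le k}\dim E_2^{s,f}(S^n)$ are both at most
\[
2^{\,x^3/18\;+\;C\,x^{5/2}\sqrt{\log_2x}}.
\]
\end{theorem}

\noindent The argument of~\cite{Bur} gives $1/6$ in place of $1/18$. To leading order, Theorem~\ref{thm:main} thus replaces the best previous bound on $\ell(n,k)$ by its cube root, and it does so in the stable range as well. The estimate is asymptotic and does not compete with Baer's tables for $k\le50$. In that range we have a separate and elementary result.

\begin{theorem}\label{thm:table}
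The eleven bounds of \cite[Theorem~1.1]{Bae} listed in Table~\ref{tab:new} can be narrowed as shown there. In particular $\ell(13,48)=8$, $\ell(20,49)=6$, $\ell(21,49)=5$, and $\ell(21,50)=7$.
\end{theorem}

\subsection{The cobar complex}
The cohomology of the Steenrod algebra is no larger than a polynomial algebra $P=\F[h_{t,j}]$ with $h_{t,j}$ in internal degree $2^j(2^t-1)$. A monomial of degree up to about $2^L$ is specified by the binary digits of its exponents, that is, by a choice among the factors $h_{t,j}^{2^u}$ with $t+j+u\le L$. There are about $L^3/6$ such digits, and this is the source of Burklund's constant. In Section~\ref{sec:cobar} we show that $h_{i,0}h_{t,1}h_{t,2}\cdots h_{t,i}$ is the leading term of a coboundary when $i\le t$. Steenrod operations turn this into a large family of relations among digits, which we call chains.

\subsection{From relations to bounds}
The generators $h_{t,j}$ are mostly not cocycles, so one cannot simply divide $P$ by these relations. In Section~\ref{sec:bound} we take the mapping cones of the coboundaries instead. This multiplies the Poincar\'e series of the cohomology by a known factor, and it produces a Koszul object on the associated graded. The problem then reduces to bounding the size of a set of digits that contains no chain. A counting argument shows that such a set has at most $(L+3)^3/18$ elements.

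\subsection{Results}
Both theorems are proved in Section~\ref{sec:results}. Burklund showed that the stable $E_2$-page grows with a constant of at least $(9+4\sqrt2)/294=0.0498\ldots$~\cite{Bur}. Our constant $1/18=0.0555\ldots$ is therefore within a factor $1.12$ of the best that a bound on the whole $E_2$-page can give. We do not determine the optimal constant; see Section~\ref{sec:open}.

\subsection{Relation to prior work}
Mor and Vos have announced the orders for odd spheres through the 44-stem, with nearly complete information for even spheres~\cite{Mor}. For this reason Theorem~\ref{thm:table} treats only stems 45 through 50. Its entry for $S^2$ also follows from~\cite{CM}. Its four entries for $S^{20}$ and $S^{21}$ are metastable, and so fall within the forthcoming work of Baer, Balderrama, Belmont, and Isaksen announced in~\cite{Bae}.

Several of our tools come from elsewhere. The use of subadditive size functions follows~\cite{Bur}. The EHP reduction from unstable to stable groups is due to Burklund and Senger~\cite[Appendix~A]{Bur} and was refined by Boyde~\cite{Boy2}. The idea of producing vanishing products by Steenrod operations goes back to Serre~\cite{Ser}; for Hopf algebras and the Steenrod algebra, see Wilkerson~\cite{Wil} and Palmieri~\cite{Pal}. Determinants in the $h_{t,j}$ occur among May's classes $h_i(S)$~\cite{May1}, and Koszul objects are standard in the theory of supports~\cite{BIK}. What we add is the family of relations in Proposition~\ref{prop:chain}, with an exponent linear in $L$, and the method of Section~\ref{sec:bound} for converting it into a bound on dimensions.

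\section{The Adams $E_2$-page}\label{sec:cobar}

\noindent In terms of the conjugate Milnor generators, the dual Steenrod algebra is
\[
\A_*=\F[\zeta_1,\zeta_2,\dots],\qquad |\zeta_r|=2^r-1,\qquad
\Delta\zeta_r=\sum_{u=0}^r\zeta_u\otimes\zeta_{r-u}^{2^u},
\]
with $\zeta_0=1$. Let $G=\operatorname{Spec}\A_*$. The reduced cobar complex $C^*$ is the complex of normalized cochains on $G$, and its cohomology is the stable Adams $E_2$-page $\Ext_{\A}(\F,\F)$. The \emph{internal degree}, written $|\cdot|$, is the one inherited from $\A_*$. It equals stem plus filtration, and $C^*$ is finite-dimensional in each internal degree. Let $e(N)$ be the total dimension of $\Ext_{\A}(\F,\F)$ in internal degrees at most $N$.

An integer $L\ge2$ is fixed throughout Sections~\ref{sec:cobar} and~\ref{sec:bound}. Our aim is to bound $e(2^L)$.

\subsection{The weight filtration}
For $0\le\epsilon\le1/(2L)$, give $\zeta_r$ the \emph{weight}
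\[
\omega_r=1-\epsilon\min(r,L)\in[\tfrac12,1],
\]
and extend additively to monomials and their tensor products. Let $F^p$ be the span of the monomials of weight at least $p$. For $0<u<r$ we have $\omega_u+2^u\omega_{r-u}\ge3/2>\omega_r$. Hence the coproduct preserves the filtration, and $\Gamma=\gr\A_*$ is a polynomial algebra on primitive generators. The complex $\gr C^*$ is the cobar complex of $\Gamma$, with cohomology
\[
P=\F[h_{t,j}:t\ge1,\ j\ge0],\qquad h_{t,j}=[\zeta_t^{2^j}].
\]

Call $g\in P$ a \emph{boundary symbol} if, for some $p$, it is the class in $H^*(\gr^pC^*)$ of a bihomogeneous element $z\in F^pC^*$ that is a coboundary in $C^*$. The cochain bounding $z$ need not lie in $F^p$. Let $J\subseteq P$ be the ideal generated by the boundary symbols.

\subsection{A determinantal coboundary}

\begin{proposition}\label{prop:det}
If $\epsilon>0$ is sufficiently small, then
\[
h_{i,0}\,h_{t,1}h_{t,2}\cdots h_{t,i}
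\]
is a boundary symbol for all $1\le i\le t$ with $i+t\le L$.
\end{proposition}

\begin{proof}
There are finitely many pairs $(i,t)$, so we may treat one at a time.

\textit{Step 1.}
For $0\le a\le c$ put $x_{a,c}=\zeta_{c-a}^{2^a}$. The coproduct formula gives
\[
x_{a,c}(\gamma\gamma')=\sum_{b=a}^c x_{a,b}(\gamma)\,x_{b,c}(\gamma')
\]
for points $\gamma,\gamma'$ of $G$. So the unitriangular matrix $(x_{a,b})_{0\le a,b<i}$ defines a representation $V=\F^{\,i}$ of $G$, and $\det\colon V^{\otimes i}\to\F$ is $G$-invariant. For $c\ge i$ define a normalized $V$-valued 1-cochain by
\[
y_c=(x_{0,c},x_{1,c},\dots,x_{i-1,c})^{\mathsf T}.
\]
In the sum above, the terms with $b<i$ give $\gamma\cdot y_c(\gamma')$ and the term $b=c$ gives $y_c(\gamma)$. Therefore
\[
dy_c=\sum_{i\le b<c}y_b\smile x_{b,c}.
\]
Put $\phi=\det(y_{t+1}\smile\cdots\smile y_{t+i})\in C^i$. By the Leibniz rule,
\begin{equation}\label{eq:dphi}
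d\phi=\sum_{v=1}^i\ \sum_{b=i}^{t+v-1}
\det\bigl(y_{t+1}\smile\cdots\smile(y_b\smile x_{b,t+v})\smile\cdots\smile y_{t+i}\bigr),
\end{equation}
where the parenthesis replaces $y_{t+v}$.

\textit{Step 2.}
First take $\epsilon=0$, so that $x_{a,c}$ has weight $2^a$ whenever $a<c$. Evaluate \eqref{eq:dphi} on $(\gamma_1,\dots,\gamma_{i+1})$. Each column of each determinant has the form $\gamma\cdot y_c(\gamma_m)$ with $\gamma=\gamma_1\cdots\gamma_{m-1}$, and its entry in row $a$ is
\[
x_{a,c}(\gamma_m)+\sum_{a<a'<i}x_{a,a'}(\gamma)\,x_{a',c}(\gamma_m).
\]
The first term has weight $2^a$. The others have greater weight, since the coproduct preserves the filtration. The summand of \eqref{eq:dphi} indexed by $(v,b)$ therefore has weight at least $(2^i-1)+2^b$, and only $b=i$ contributes to the lowest weight $2^{i+1}-1$.

Expanding the determinants, we find that the part of $d\phi$ of this weight has exactly one term for each bijection
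\[
\pi\colon\{0,1,\dots,i\}\longrightarrow\{i,\,t+1,\dots,t+i\}\qquad\text{with }\pi(i)\ne i.
\]
That term is the tensor product, in some order, of the elements $x_{a,\pi(a)}$.

\textit{Step 3.}
Now let $\epsilon$ be small and positive. The cochain $d\phi$ does not depend on $\epsilon$ and has finitely many terms, so its terms of lowest weight are among those found in Step~2. Since $\pi(a)-a\le L$, the term indexed by $\pi$ has weight
\[
\sum_{a=0}^i2^a\bigl(1-\epsilon(\pi(a)-a)\bigr).
\]
By the rearrangement inequality, the unique minimum occurs at the increasing bijection. As $i<t+1$, this is given by $\pi(0)=i$ and $\pi(a)=t+a$ for $a\ge1$. Its term represents $h_{i,0}h_{t,1}\cdots h_{t,i}$.
\end{proof}

\noindent We fix such an $\epsilon$ from now on.

\subsection{Steenrod operations}
The cobar complex of a commutative Hopf algebra comes from a cosimplicial commutative algebra, so it has cup-$r$ products. These define operations $\Sq^m[z]=[z\smile_{f-m}z]$ on classes of cohomological degree $f$, which satisfy the Cartan formula~\cite{May2}. On $P$ we have
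\[
\Sq^0h_{t,j}=h_{t,j+1},\qquad \Sq^1h_{t,j}=h_{t,j}^2,\qquad \Sq^mh_{t,j}=0\quad(m>1).
\]
The cup-$r$ products are sums of products of iterated cofaces. So they carry $F^p\otimes F^{p'}$ into $F^{p+p'}$ and induce the cup-$r$ products of $\gr C^*$. If $z$ is a coboundary, then so is $z\smile_rz$. It follows that \emph{each $\Sq^m$ carries boundary symbols to boundary symbols}.

\begin{definition}\label{def:chain}
A \emph{digit} is a triple of integers $(t,j,u)$ with $t\ge1$, $j,u\ge0$, and $t+j+u\le L$. It stands for the element $h_{t,j}^{2^u}$. A \emph{chain} is a family of digits
\[
(i,\,a-u_0,\,u_0),\qquad (t,\,a+s-u_s,\,u_s)\quad(1\le s\le i),
\]
where $1\le i\le t$ and $0\le u_0,\dots,u_i\le a$. The \emph{monomial} of the chain is the product of the elements for which its digits stand.
\end{definition}

\noindent The last digit of a chain forces $a+i+t\le L$. In particular a chain has at most $L$ digits.

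We use two facts about an ideal $\mathfrak c$ in a polynomial ring $P'$ in $d$ variables over a field. First, $m\in P'$ is integral over $\mathfrak c$ if $m\in\mathfrak c\mathcal O$ for every valuation ring $\mathcal O$ between $P'$ and its fraction field~\cite[Section~6.8]{SH}. Second, if $m$ is integral over $\mathfrak c$, then $m^d\in\mathfrak c$. The latter is the Brian\c con--Skoda theorem, proved for all regular rings by Lipman and Sathaye~\cite{LS}; see \cite[Section~13.3]{SH}.

\begin{proposition}\label{prop:chain}
If $m$ is the monomial of a chain, then $m^{2L}\in J$.
\end{proposition}

\begin{proof}
Let $i,t,a$ be as in Definition~\ref{def:chain}. By the Cartan formula,
\[
\Phi(g)=\sum_{m_1,\dots,m_a}\Sq^{m_a}\cdots\Sq^{m_1}(g)\,T_1^{m_1}\cdots T_a^{m_a}
\]
is a ring homomorphism $P\to P[T_1,\dots,T_a]$. The total operation $\sum_mT^m\Sq^m$ sends $h_{r,j}^{2^u}$ to $h_{r,j+1}^{2^u}+T^{2^u}h_{r,j}^{2^{u+1}}$. By induction on $a$,
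\[
\Phi(h_{r,j})=\sum_{u=0}^a\ \sum_{l_1<\dots<l_u}h_{r,\,j+a-u}^{2^u}\;T_{l_1}T_{l_2}^2\cdots T_{l_u}^{2^{u-1}}.
\]
The monomials in the $T_l$ occurring here are distinct. So $m$ is a product of one coefficient from each of the polynomials
\begin{equation}\label{eq:factors}
\Phi(h_{i,0}),\ \Phi(h_{t,1}),\ \dots,\ \Phi(h_{t,i}).
\end{equation}

All their coefficients lie in the subring $P'$ generated by $h_{i,0},\dots,h_{i,a}$ and $h_{t,1},\dots,h_{t,a+i}$, which has at most $2a+i+1\le2L$ variables. Let $\mathfrak c\subseteq P'$ be generated by the coefficients of the product of the polynomials \eqref{eq:factors}. These coefficients are iterated Steenrod operations on the boundary symbol of Proposition~\ref{prop:det}, so $\mathfrak c\subseteq J$.

For any valuation, Gauss's lemma says that the least valuation of a coefficient is additive on products of polynomials. Hence the valuation of $m$ is at least that of some generator of $\mathfrak c$. So $m$ is integral over $\mathfrak c$, and $m^{2L}\in\mathfrak c$.
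\end{proof}

\begin{example}
Take $i=t=a=1$ and write $h_j=h_{1,j}$. Proposition~\ref{prop:det} gives $h_0h_1$, and $\mathfrak c$ is generated by $h_1h_2$, $h_1^3+h_0^2h_2$, and $h_0^2h_1^2$. The chain monomial $h_1\cdot h_1^2$ is not in $\mathfrak c$. It is integral over $\mathfrak c$, being a root of $X^2+(h_1^3+h_0^2h_2)X+(h_1h_2)(h_0^2h_1^2)$.
\end{example}

\section{The computation of the upper bound}\label{sec:bound}

\subsection{Koszul objects}
We work in the bounded below derived category of graded $\Gamma$-comodules, with the tensor product over $\F$. For an object $M$, the groups $H(M)=\Ext_\Gamma(\F,M)$ form a module over $H(\F)=P$. A bihomogeneous $g\in P$ is a map to $\F$ from a shift of $\F$ of internal degree $|g|$. Let $K(g)$ be its cone, and write
\[
M/g=M\otimes K(g),\qquad M/(g_1,\dots,g_r)=M\otimes K(g_1)\otimes\dots\otimes K(g_r).
\]
The order of the $g_l$ does not matter. There is an exact sequence of $P$-modules
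\begin{equation}\label{eq:ses}
0\to H(M)/gH(M)\to H(M/g)\to\{y\in H(M):gy=0\}\to0,
\end{equation}
in which the internal degree of the last term is raised by $|g|$.

Put $q=2^{-1/2^L}$, and define the \emph{size} of $M$ by
\[
\|M\|=\sum_dq^d\dim H(M)_d,
\]
where $H(M)_d$ is the part of internal degree $d$. We have $\|\F\|=\prod(1-q^{|h_{t,j}|})^{-1}<\infty$. Every object below is obtained from $\F$ by finitely many cones, so it too has finite size.

\begin{proposition}\label{prop:size}
Let $g,g'\in P$ be bihomogeneous.
\begin{enumerate}
\item $(1-q^{|g|})\|M\|\le\|M/g\|\le(1+q^{|g|})\|M\|$.
\item $\|M/gg'\|\le\|M/g\|+\|M/g'\|$.
\item If $g$ annihilates $H(M)$, then $\|M\|\le\|M/g\|$.
\item If $g$ lies in the ideal $(g_1,\dots,g_r)$, then $g^2$ annihilates $H(M/(g_1,\dots,g_r))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (3) follow from \eqref{eq:ses}. By the octahedral axiom, $M/gg'$ is an extension of $M/g$ by a copy of $M/g'$ raised in internal degree, which gives (2). For (4), take the cone on $g_l$ last. Then \eqref{eq:ses} shows that $g_l^2$ acts as zero. In characteristic 2 we have $g^2\in(g_1^2,\dots,g_r^2)$.
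\end{proof}

The next proposition lets us impose any finite number of boundary symbols at no cost. The product on its left side will cancel the one that arises from Proposition~\ref{prop:size}(1).

\begin{proposition}\label{prop:cone}
If $g_1,\dots,g_r$ are boundary symbols, then
\[
e(2^L)\prod_{l=1}^r(1+q^{|g_l|})\le2\,\|\F/(g_1,\dots,g_r)\|.
\]
\end{proposition}

\begin{proof}
Let $I$ be the reduced cobar resolution of $\F$ by $\A_*$-comodules, filtered by weight. Its complex of primitives is $C^*$, and $\gr I$ is the cobar resolution over $\Gamma$. Choose a coboundary $z_l\in F^{p_l}C^*$ with symbol $g_l$. It defines a filtered map of complexes of comodules $S_l\to I$, where $S_l$ is one-dimensional, of weight $p_l$ and with the bidegree of $z_l$. Let $K_l$ be the filtered mapping cone, and put $K=K_1\otimes\dots\otimes K_r$. Then $\gr K_l$ represents $K(g_l)$, so $\gr K$ represents $\F/(g_1,\dots,g_r)$.

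Since $z_l$ is a coboundary in $C^*$, the map $S_l\to I$ is null-homotopic once we forget the filtration. So $K_l$ is quasi-isomorphic to the sum of $\F$ and a shift of $\F$ of internal degree $|g_l|$. The Poincar\'e series of $\Ext_{\A_*}(\F,K)$ at $q$ is therefore $\prod(1+q^{|g_l|})$ times that of $\Ext_{\A}(\F,\F)$. The latter is at least $e(2^L)/2$, because $q^d\ge1/2$ for $d\le2^L$.

The cobar complex of $\A_*$ with coefficients in $K$ is filtered and is finite-dimensional in each internal degree. Its associated graded is the cobar complex of $\Gamma$ with coefficients in $\gr K$. Hence $\dim\Ext_{\A_*}(\F,K)_d\le\dim H(\gr K)_d$ for every $d$.
\end{proof}

\subsection{Sets of digits without chains}
Call a set $\D$ of digits \emph{closed} if $(t,j,u)\in\D$ implies $(t,j,u')\in\D$ for $0\le u'\le u$.

\begin{proposition}\label{prop:count}
A closed set of digits that contains no chain has at most $(L+3)^3/18$ elements.
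\end{proposition}

\begin{proof}
Let $\D$ be such a set. For $t\ge1$ and $v\ge0$ put
\[
Y(t,v)=\{\,j\in[0,v]:(t,j,v-j)\in\D\,\},
\]
so that $\#\D=\sum_{t,v}\#Y(t,v)$. For $a\ge0$, let $i(a)$ be the least $i$ with $Y(i,a)\ne\emptyset$, if there is one.

\textit{Step 1.}
We claim that
\begin{equation}\label{eq:claim}
v-\#Y(t,v)<a\le v\quad\Longrightarrow\quad i(a)\text{ exists and }\ v-a<i(a)\le t.
\end{equation}
The hypothesis says that at most $a$ integers of $[0,v]$ lie outside $Y(t,v)$; in particular $a\ge0$. For each $0\le s\le v-a$, the interval $[s,s+a]$ has $a+1$ elements and lies in $[0,v]$. So it contains some $j_s\in Y(t,v)$. Put $u_s=a+s-j_s$. Then $0\le u_s\le a$ and $u_s\le v-j_s$. Since $\D$ is closed,
\[
(t,\,a+s-u_s,\,u_s)\in\D\qquad(0\le s\le v-a).
\]
The case $s=0$ shows that $i=i(a)$ exists and that $i\le t$. By the definition of $i(a)$, the set $\D$ contains a digit $(i,a-u,u)$ with $0\le u\le a$. If $i\le v-a$, this digit and those displayed for $1\le s\le i$ would form a chain. This proves \eqref{eq:claim}.

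\textit{Step 2.}
The number of triples $(t,v,a)$ satisfying the hypothesis of \eqref{eq:claim} is exactly $\#\D$. Fix a value of $a$ that occurs, and put $i=i(a)$ and $w=L-a$, so that $1\le w\le L$. By \eqref{eq:claim}, the numbers $s=v-a$ and $t$ satisfy
\[
0\le s<i\le t\le w-s.
\]
There are $\sum_{s=0}^{i-1}\max(w+1-i-s,\,0)$ such pairs. If $b\le i$ is the number of positive terms, this sum is
\[
b(w+1-i)-\frac{b(b-1)}2\le\frac{b(2w+3-3b)}2\le\frac{(2w+3)^2}{24}\le\frac{(w+2)^2}6.
\]
Summing over $1\le w\le L$ gives $\#\D\le(L+3)^3/18$.
\end{proof}

\subsection{Lowering the exponents}

\begin{theorem}\label{thm:ext}
For all integers $L\ge2$ and $R\ge1$,
\[
\log_2e(2^L)\le\frac{(L+3)^3}{18}+\frac{L^3}{R}\log_2(2L)+L^2\bigl(R+\log_2(8L)\bigr)+2L+5.
\]
In particular, $\log_2e(2^L)\le L^3/18+O\bigl(L^{5/2}\sqrt{\log_2 L}\bigr)$.
\end{theorem}

\begin{proof}
There are finitely many chains. By Proposition~\ref{prop:chain} we can choose boundary symbols $g_1,\dots,g_r$ that generate an ideal containing $m^{2L}$ for every chain monomial $m$. Put
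\[
M=\F/(g_1,\dots,g_r),\qquad Z=\prod_l(1+q^{|g_l|}).
\]
Let $X=\{h_{t,j}:t+j\le L\}$, a set of at most $L^2$ variables. For a function $\rho\colon X\to\mathbb Z$ with $0\le\rho(h_{t,j})\le L-t-j$, define
\[
M_\rho=M\big/\bigl(h^{4L\cdot2^{\rho(h)}}:h\in X\bigr),\qquad
\D_\rho=\{(t,j,u):0\le u\le\rho(h_{t,j})-R\}.
\]
The set $\D_\rho$ is a closed set of digits.

\textit{Step 1.}
Start with $\rho_0(h_{t,j})=L-t-j$. Since $|h_{t,j}|\ge2^{t+j-1}$, each power of a variable in the definition of $M_{\rho_0}$ has internal degree at least $2^L$. Proposition~\ref{prop:size}(1) gives
\begin{equation}\label{eq:start}
\|M\|\le2^{L^2}\|M_{\rho_0}\|.
\end{equation}

\textit{Step 2.}
Suppose that $\D_\rho$ contains a chain. Write its monomial as $m=\prod_{s=0}^i\theta_s^{2^{u_s}}$, where the $\theta_s\in X$ need not be distinct and $u_s\le\rho(\theta_s)-R$. By Proposition~\ref{prop:size}(4), $m^{4L}$ annihilates $H(M_\rho)$. By parts (3) and (2),
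\[
\|M_\rho\|\le\sum_{s=0}^i\bigl\|M_\rho/\theta_s^{4L\cdot2^{u_s}}\bigr\|.
\]
Let $\rho^{(s)}$ be obtained from $\rho$ by lowering its value at $\theta_s$ to $u_s$. Exchanging the two cones on powers of $\theta_s$ gives
\[
M_\rho/\theta_s^{4L\cdot2^{u_s}}\cong M_{\rho^{(s)}}/\theta_s^{4L\cdot2^{\rho(\theta_s)}},
\]
and by part (1) this object has size at most $2\|M_{\rho^{(s)}}\|$. As $i+1\le L$, some $s$ satisfies $\|M_\rho\|\le2L\|M_{\rho^{(s)}}\|$.

Replace $\rho$ by this $\rho^{(s)}$ and repeat. Each replacement lowers $\sum_h\rho(h)$ by at least $R$, and $\sum_h\rho_0(h)\le L^3$. Starting from $\rho_0$, we therefore reach a function $\rho$ such that $\D_\rho$ contains no chain and
\begin{equation}\label{eq:lower}
\|M_{\rho_0}\|\le(2L)^{L^3/R}\|M_\rho\|.
\end{equation}

\textit{Step 3.}
For this $\rho$, Proposition~\ref{prop:count} gives
\[
\sum_h\rho(h)\le\#\D_\rho+RL^2\le\frac{(L+3)^3}{18}+RL^2.
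\]
Apply Proposition~\ref{prop:size}(2) to each power of a variable, and then part (1) to each $g_l$. We obtain
\begin{equation}\label{eq:leaf}
\|M_\rho\|\le\Bigl(\prod_{h\in X}4L\cdot2^{\rho(h)}\Bigr)\|M/(X)\|
\le(4L)^{L^2}\,2^{(L+3)^3/18+RL^2}\,Z\,\|\F/(X)\|.
\end{equation}

The variables in $X$ form a regular sequence, so $H(\F/(X))$ is the polynomial algebra on the remaining variables. For $c\ge1$ there are $L+c$ variables with $t+j=L+c$, and each has $q^{|h_{t,j}|}\le2^{-2^{c-1}}\le2^{-c}$. Since $-\log_2(1-y)\le2y$ for $0\le y\le1/2$,
\begin{equation}\label{eq:tail}
\log_2\|\F/(X)\|\le2\sum_{c\ge1}(L+c)2^{-c}=2L+4.
\end{equation}

Proposition~\ref{prop:cone} says that $e(2^L)\,Z\le2\|M\|$. Combining this with \eqref{eq:start}--\eqref{eq:tail} and cancelling $Z$ gives the stated inequality. For the last assertion take $R=\lceil\sqrt{L\log_2L}\,\rceil$.
\end{proof}

\section{Results}\label{sec:results}

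\noindent Both deductions below use James's 2-local EHP sequence~\cite{Jam,Tod}
\begin{equation}\label{eq:ehp}
\pi_{n+k+2}(S^{2n+1})\xrightarrow{\mathrm P}\pi_{n+k}(S^n)\xrightarrow{\mathrm E}\pi_{n+k+1}(S^{n+1})\xrightarrow{\mathrm H}\pi_{n+k+1}(S^{2n+1}).
\end{equation}

\subsection{Bounds in every stem}
The passage from stable to unstable groups follows \cite[Appendix~A]{Bur}. We give the argument to show that it preserves the constant and is uniform in $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r(n,k)$ be the minimal number of generators of the $\mathbb Z_{(2)}$-module $\pi_{n+k}(S^n)_{(2)}$, and let $r(\infty,k)$ be its stable value. In a stem $j>0$ the stable $E_2$-page vanishes above filtration $j+1$, by Adams's vanishing line~\cite{Ada}. Hence $r(\infty,j)\le e(2k+1)$ for all $j\le k$.

By \eqref{eq:ehp} we have $r(n,k)\le r(n+1,k)+r(2n+1,k-n+1)$, and so
\[
r(n,k)\le r(\infty,k)+\sum_{m=n}^{k+1}r(2m+1,\,k-m+1).
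\]
Apply this inequality repeatedly to the terms of the sum. The result has at most one stable term, of stem at most $k$, for each possibly empty sequence $m_1,m_2,\dots$ in $[2,k+1]$ with $m_{l+1}>2m_l$. Such a sequence has length at most $\log_2(k+1)$, so there are at most $B=(k+1)^{\log_2(k+1)}$ of them. Thus $r(n,k)\le B\,e(2k+1)$.

James showed that $2^{2m}$ annihilates the 2-primary torsion in $\pi_*(S^{2m+1})$~\cite{Jam}. Together with \eqref{eq:ehp}, this shows that $2^{3n}$ annihilates the 2-primary torsion in $\pi_{n+k}(S^n)$ for every $n$. By the Freudenthal theorem we may assume $n\le k+2$. Therefore
\[
\ell(n,k)\le3(k+2)\,B\,e(2k+1).
\]

For the $E_2$-page, the algebraic EHP sequence~\cite{Cur} contains the exact sequence
\[
E_2^{s-n+1,f-2}(S^{2n+1})\to E_2^{s,f}(S^n)\to E_2^{s,f}(S^{n+1}).
\]
The same iteration gives $\sum_{s+f\le k}\dim E_2^{s,f}(S^n)\le B\,e(k)$.

Since $\log_2(3(k+2)B)=O(x^2)$, both assertions follow from Theorem~\ref{thm:ext} with $L=\lceil\log_2(2k+1)\rceil=x+O(1)$.
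\end{proof}

\subsection{Bounds in stems 45 through 50}
Table~\ref{tab:new} uses the notation of~\cite{Bae}. An entry $b/a$ means $a\le\ell(n,k)\le b$, and a single number is an exact value.

\begin{table}[ht]
\caption{Narrowed bounds on $\ell(n,k)$.}\label{tab:new}
\centering
\begin{tabular}{cccl}
\toprule
$(n,k)$ & \cite{Bae} & New & Reason\\
\midrule
$(2,50)$ & $6/5$ & $6$ & $\ell(2,50)=\ell(3,49)=6$\\
$(4,45)$ & $13/12$ & $13$ & $\ell(4,45)=\ell(3,45)+\ell(7,42)=3+10$\\
$(4,49)$ & $12/11$ & $12$ & $\ell(4,49)=\ell(3,49)+\ell(7,46)=6+6$\\
$(4,50)$ & $17/14$ & $17/16$ & $\ell(4,50)=\ell(3,50)+\ell(7,47)\ge7+9$\\
$(6,49)$ & $13/10$ & $12/10$ & $\ell(6,49)\le\ell(5,49)+\ell(11,44)\le7+5$\\
$(6,50)$ & $12/7$ & $11/7$ & $\ell(6,50)\le\ell(7,50)+\ell(13,45)\le5+6$\\
$(13,48)$ & $8/7$ & $8$ & $\ell(13,48)\ge\ell(14,48)-\ell(27,35)=15-7$\\
$(21,49)$ & $6/5$ & $5$ & $\ell(21,49)\le\ell(22,49)+\ell(43,29)=5+0$\\
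$(21,50)$ & $8/7$ & $7$ & $\ell(21,50)\le\ell(22,50)+\ell(43,30)=6+1$\\
$(20,49)$ & $7/6$ & $6$ & $\ell(20,49)\le\ell(21,49)+\ell(41,30)=5+1$\\
$(20,50)$ & $16/13$ & $15/13$ & $\ell(20,50)\le\ell(21,50)+\ell(41,31)=7+8$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
All groups that occur in the table are finite. For such groups, the complex and quaternionic Hopf fibrations give
\[
\ell(2,k)=\ell(3,k-1),\qquad\ell(4,k)=\ell(3,k)+\ell(7,k-3),
\]
and exactness of \eqref{eq:ehp} gives
\begin{align*}
\ell(n+1,k)&\le\ell(n,k)+\ell(2n+1,k-n),\\
\ell(n,k)&\le\ell(n+1,k)+\ell(2n+1,k-n+1).
\end{align*}
Each entry of the last column is an instance of one of these four formulas. The numerical inputs come from \cite[Theorem~1.1]{Bae}, except that the last two rows use the two rows above them. Intersecting with the second column gives the third.
\end{proof}

\subsection{Uncertainties}\label{sec:open}
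Most of the undetermined entries in Baer's tables are not addressed here, and we prove no lower bound on $\ell(n,k)$ beyond the 50-stem. For the $E_2$-page, Theorem~\ref{thm:ext} and Burklund's lower bound~\cite{Bur} give
\[
\frac{9+4\sqrt2}{294}\le\liminf_{N\to\infty}\frac{\log_2e(N)}{(\log_2N)^3}
\le\limsup_{N\to\infty}\frac{\log_2e(N)}{(\log_2N)^3}\le\frac1{18}.
\]
We have not been able to close this gap.

\begin{remark*}
A better count in Proposition~\ref{prop:count} would not suffice to reach the lower bound. Put $m=\lfloor L/4\rfloor$, and let $\D$ consist of the digits with $t\ge m$ and $j<m$, together with those with $t<m$ and $j>L-2t$. A chain in $\D$ with $i\ge m$ would end in a digit with $t\ge m$ and $j\ge i\ge m$. A chain with $i<m$ would have $a>L-2i$, contrary to $a+i+t\le L$. So $\D$ is a closed set with no chain. It has $(5/96+o(1))L^3$ elements, and $5/96=0.0520\ldots$. If Burklund's lower bound is sharp, a proof along these lines will need further relations.
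\end{remark*}

\begin{thebibliography}{MM17}

\bibitem[Ada66]{Ada} J. F. Adams, \emph{A periodicity theorem in homological algebra}, Proc. Cambridge Philos. Soc. \textbf{62} (1966).

\bibitem[Bae26]{Bae} J. F. Baer, \emph{Automated proofs of unstable Adams differentials}, arXiv:2609.23984.

\bibitem[BIK08]{BIK} D. Benson, S. B. Iyengar, and H. Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem[BH83]{BH} C.-F. B\"odigheimer and H.-W. Henn, \emph{A remark on the size of $\pi_q(S^n)$}, Manuscripta Math. \textbf{42} (1983).

\bibitem[Boy20]{Boy1} G. Boyde, \emph{Bounding size of homotopy groups of spheres}, arXiv:2001.11872.

\bibitem[Boy22]{Boy2} G. Boyde, \emph{Growth of homotopy groups of spheres via the Goodwillie--EHP sequence}, arXiv:2201.08100.

\bibitem[Bur22]{Bur} R. Burklund, \emph{How big are the stable homotopy groups of spheres?}, with an appendix joint with A. Senger, arXiv:2203.00670.

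\bibitem[Cur71]{Cur} E. B. Curtis, \emph{Simplicial homotopy theory}, Adv. Math. \textbf{6} (1971).

\bibitem[CM89]{CM} E. Curtis and M. Mahowald, \emph{The unstable Adams spectral sequence for $S^3$}, Contemp. Math. \textbf{96} (1989).

\bibitem[Hen86]{Hen} H.-W. Henn, \emph{On the growth of homotopy groups}, Manuscripta Math. \textbf{56} (1986).

\bibitem[Jam57]{Jam} I. M. James, \emph{On the suspension sequence}, Ann. of Math. \textbf{65} (1957).

\bibitem[LS81]{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a theorem of Brian\c con--Skoda}, Michigan Math. J. \textbf{28} (1981).

\bibitem[May64]{May1} J. P. May, \emph{The cohomology of restricted Lie algebras and of Hopf algebras; application to the Steenrod algebra}, Ph.D. thesis, Princeton University, 1964.

\bibitem[May70]{May2} J. P. May, \emph{A general algebraic approach to Steenrod operations}, Lecture Notes in Math. \textbf{168}, Springer, 1970.

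\bibitem[MM17]{MM} T. Miyauchi and J. Mukai, \emph{Determination of the 2-primary components of the 32-stem homotopy groups of $S^n$}, Bol. Soc. Mat. Mex. \textbf{23} (2017).

\bibitem[Mor26]{Mor} I. Mor, \emph{On the synthetic suspension triad}, arXiv:2612.37580.

\bibitem[Pal99]{Pal} J. H. Palmieri, \emph{Quillen stratification for the Steenrod algebra}, Ann. of Math. \textbf{149} (1999).

\bibitem[Ser65]{Ser} J.-P. Serre, \emph{Sur la dimension cohomologique des groupes profinis}, Topology \textbf{3} (1965).

\bibitem[SH06]{SH} I. Swanson and C. Huneke, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. \textbf{336}, Cambridge University Press, 2006.

\bibitem[Tod62]{Tod} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Stud. \textbf{49}, Princeton University Press, 1962.

\bibitem[Wil81]{Wil} C. Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf algebras}, Trans. Amer. Math. Soc. \textbf{264} (1981).

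\end{thebibliography}
\end{document}
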